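\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bX}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Stochastic flows with BV drift and $H^1$ noise]{Quasi-Invariant Stochastic Flows on Riemannian Manifolds with BV Drift and $H^1$ Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Stratonovich SDE on a compact Riemannian manifold generates a unique almost everywhere invertible, quasi-invariant stochastic flow when the drift is of bounded variation and the noise fields have one derivative in $L^2$. The divergence of the drift and the squared divergences of the noise fields need only be exponentially integrable, and no ellipticity is assumed. The regularity of the noise is sharp. In every dimension $d\ge2$, strong existence can fail for a constant drift and one divergence-free noise field lying in $W^{1,p}$ for all $p<2$ and in $C^\alpha$ for all $\alpha<1$.
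\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$ without boundary, and let $W$ be a Brownian motion in $\R^m$. Given vector fields $X_0,\dots,X_m$ on $M$, we study the Stratonovich equation
\begin{equation}\label{SDE}
\dd x_t=X_0(x_t)\,\dd t+X_k(x_t)\circ\dd W^k_t,\qquad x_0=x.
\end{equation}
A repeated index $k$ is always summed from $1$ to $m$.

Without noise, there is a unique almost everywhere flow if $X_0$ has bounded divergence and belongs to $W^{1,1}$ (DiPerna and Lions \cite{DL}) or to $BV$ (Ambrosio \cite{Am}). Zhang \cite{Zh1} constructed an invertible flow for \eqref{SDE} when $X_0\in W^{1,p}\cap L^\infty$ with $p>1$, $\dv X_0\in L^\infty$, and $X_1,\dots,X_m\in C^2$. Two results in $\R^d$ go further, in different directions. Li and Luo \cite{LL} allow a $BV$ drift, with noise fields in $C_b^{3+\delta}$. Zhang \cite{Zh2} allows a $W^{1,1}$ drift and noise fields in $W^{2,2}$, with bounds on $[\dv X_0]^-$, $\dv X_k$ and $|X_k|\,|\nabla\dv X_k|$. The stochastic continuity equation on manifolds is treated in \cite{GK}, for smooth noise.

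All these results use at least two derivatives of the noise. For degenerate It\^o equations one derivative of the diffusion coefficient can suffice, provided that the It\^o drift is also weakly differentiable; see \cite{FLT,Zh2,CJ,PS}. The It\^o drift of \eqref{SDE}, however, is $X_0+\frac12\nabla_{X_k}X_k$, and for $X_k\in H^1=W^{1,2}$ we know little more about it than that it is integrable. For divergence-form Fokker--Planck equations with $H^1$ diffusion coefficients, Le Bris and Lions \cite{LBL} proved uniqueness in a class of finite energy solutions, and Luo \cite{Luo} extended this to $BV$ drifts. These theorems concern the law of one particle and do not produce a flow.

We construct the flow for $X_0\in BV$ and $X_1,\dots,X_m\in H^1$. We also show by an example that $H^1$ cannot be replaced by $W^{1,p}$ for any $p<2$. The proof does not estimate the distance between two solutions, as is done in \cite{Zh1,Zh2}. It rests on three facts.
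\begin{itemize}
\item The two-point function of approximate flows satisfies an energy estimate at every scale near the diagonal of $M\times M$. Its trace on the diagonal therefore solves the one-point equation, and this forces strong convergence. That the two-point motion decides whether one has a flow of maps is an idea of Le Jan and Raimond \cite{LJR}.
\item Every bounded distributional solution of the Fokker--Planck equation has finite energy. Together with a Wiener chaos argument as in \cite{LJR,Ma}, this gives uniqueness.
\item The Jacobian can be controlled without differentiating $\dv X_k$, by combining an entropy bound with the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.
\end{itemize}

The results are stated in Section 2. Section 3 contains the analytic lemmas and the estimates for smooth flows. The main theorem is proved in Section 4, and the example is built in Section 5.

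\section{Main Results}

Let $\nu$ be the Riemannian measure, normalized so that $\nu(M)=1$. We write $\nu\circ\mathcal T$ for its image under a map $\mathcal T$. Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ be any filtered probability space on which $W$ is an $(\mathcal F_t)$-Brownian motion. On $\Omega\times M$ we use the measure $Q=P\times\nu$ and the usual augmentation $(\mathcal G_t)$ of $\mathcal F_t\otimes\mathcal B(M)$. Expectations under $P$ and $Q$ are denoted by $\E$ and $\bE$. The abbreviation \emph{ucp} means uniformly on bounded time intervals, in $Q$-probability. Put
$$
\theta_j=\dv X_j\quad(0\le j\le m),\qquad Lf=X_0f+\tfrac12X_k(X_kf).
$$
If $X_0\in L^1$ and $X_1,\dots,X_m\in H^1$, then $Lf\in L^1(M)$ for all $f\in C^\infty(M)$.

\begin{definition}\label{def}
A continuous $(\mathcal G_t)$-adapted $M$-valued process $x_t=x_t(\omega,x)$ is a \emph{$\nu$-almost everywhere stochastic flow} of \eqref{SDE} if the following hold.
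\begin{enumerate}
\item[\bf(A)] For every $f\in C^\infty(M)$, $Q$-almost surely,
$$
f(x_t)=f(x)+\int_0^tLf(x_s)\,\dd s+\int_0^tX_kf(x_s)\,\dd W^k_s,\qquad t\ge0.
$$
\item[\bf(B)] For all $T,\eps>0$ there are a measurable set $E\subset\Omega\times M$ with $Q(E)\ge1-\eps$ and a constant $K$ such that, for all Borel $f\ge0$,
$$
\sup_{t\le T}\bE[1_Ef(x_t)]\le K\int_Mf\,\dd\nu .
$$
\end{enumerate}
\end{definition}

By {\bf(B)}, the integrals in {\bf(A)} exist and do not depend on the representatives of the coefficients. The definition in \cite{Zh1} requires $E=\Omega\times M$, so we prove uniqueness in a larger class. For smooth $\vartheta:M\to\R^m$, the Stratonovich integral $\int_0^t\vartheta_k(x_s)\circ\dd W^k_s$ is
\begin{equation}\label{S}
S_t(\vartheta)=\int_0^t\vartheta_k(x_s)\,\dd W_s^k+\frac12\int_0^tX_k\vartheta_k(x_s)\,\dd s.
\end{equation}
Let $\theta=(\theta_1,\dots,\theta_m)$.

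\begin{theorem}\label{main}
Let $X_0\in BV(TM)$ with $\theta_0\in L^1(M)$, and let $X_1,\dots,X_m\in H^1(TM)$. Suppose that for some $\lambda>0$,
\begin{equation}\label{H}
C_\lambda:=\int_Me^{\lambda\Theta}\,\dd\nu<\infty,\qquad\text{where }\Theta=\theta_0^-+|\theta|^2.
\end{equation}
\begin{enumerate}
\item[(i)] Equation \eqref{SDE} has a unique $\nu$-almost everywhere stochastic flow. It is adapted to the filtration generated by $x$ and $W$, and $\nu\circ x_t(\omega,\cdot)\ll\nu$ almost surely. The map $\vartheta\mapsto S(\vartheta)$ extends continuously from smooth functions to $L^2(M;\R^m)$, for ucp convergence.
\item[(ii)] Suppose also that $e^{\lambda'\theta_0^+}\in L^1(M)$ for some $\lambda'>0$. Then for each $t$ and almost every $\omega$, the map $x_t(\omega,\cdot)$ has a measurable $\nu$-almost everywhere inverse, and $\nu\circ x_t^{-1}=J_t\,\nu$, where
\begin{equation}\label{J}
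J_t=\exp\Big\{\int_0^t\theta_0(x_s)\,\dd s+S_t(\theta)\Big\}.
\end{equation}
\item[(iii)] If $\theta\in H^1$ and $\frac12(X_k\theta_k+|\theta|^2)-\theta_0\le c_0$ for a constant $c_0\ge0$, then {\bf(B)} holds with $E=\Omega\times M$ and $K=e^{c_0T}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 2.5]{Zh1}, all three parts apply and give that theorem. On the torus, Theorem \ref{main} also covers the Stratonovich equations allowed in \cite{LL} and \cite{Zh2}. If all the divergences vanish, the only assumptions are $X_0\in BV$ and $X_k\in H^1$, and the flow preserves $\nu$. We do not treat noncompact manifolds, and we do not claim that \eqref{H} is optimal.
\end{remark}

Already for ODEs, the derivative on the drift cannot be replaced by a fractional one \cite{DL}. The next theorem shows that the assumption on the noise is sharp on the Sobolev scale.

\begin{theorem}\label{sharp}
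Let $M=(\R/2\pi\mathbb Z)^d$ with $d\ge2$, and let $m=1$. There are a constant field $X_0$ and a divergence-free field
$$
X_1\in\bigcap_{p<2}W^{1,p}\ \cap\ \bigcap_{\alpha<1}C^\alpha
$$
such that the It\^o form of \eqref{SDE} has continuous coefficients but has no strong solution for a set of starting points of positive measure. In particular, there is no $\nu$-almost everywhere stochastic flow on the Wiener space.
\end{theorem}

\section{Preliminaries}

The assumptions of Theorem \ref{main} are in force in Sections 3 and 4. Functions may be complex valued, all pairings are bilinear, and we often omit $\dd\nu$. The distribution $Xu$ is defined by $\langle Xu,\phi\rangle=-\int u\dv(\phi X)$, and $\dv(uX)=Xu+u\dv X$. If $X\in H^1$, $u$ is bounded and $Xu\in L^2$, then by density
\begin{equation}\label{ibp}
\int_Mu\,Xw=-\int_Mw\dv(uX),\qquad w\in H^1(M).
\end{equation}

\subsection{Traces on the diagonal}

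A \emph{volume chart} is a chart $U$ in which $\nu$ is Lebesgue measure. Such charts cover $M$: in any small chart, replace the first coordinate by a primitive of the density of $\nu$ in that variable. For a function $G$ on $\R\times M\times M$ and a volume chart $U$, set
$$
G^\eps(t,x,z)=G(t,x,x+\eps z).
$$
We say that $G$ has the \emph{strong (weak) $L^q$ trace} $g(t,x)$ if, in every volume chart, $G^\eps\to g$ strongly (weakly) in $L^q$ on compact subsets of $\R\times U\times\R^d$.

For a field $X$ on $M$, let $\bX$ be the field $(X(x),X(y))$ on $M\times M$. For $\phi\in C_c^\infty(\R\times U)$ and $\eta\in C_c^\infty(\R^d)$, put
$$
\Psi_\eps(t,x,y)=\phi(t,x)\,\eps^{-d}\eta\Big(\frac{y-x}\eps\Big),\qquad \delta_\eps X(x,z)=\frac{X(x+\eps z)-X(x)}\eps .
$$
Then
\begin{equation}\label{blow}
\eps^d\big(\dv(\Psi_\eps\bX)\big)^\eps=\eta\,X\phi+\phi\,\delta_\eps X\cdot\nabla\eta+\phi\eta\,\big(\dv X(x)+\dv X(x+\eps z)\big).
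\end{equation}

\begin{lemma}\label{tr1}
Let $X\in H^1(TM)$, and let $G\in L^2_{\rm loc}$ have the weak $L^2$ trace $g$. Then
$$
\langle\bX G,\Psi_\eps\rangle\to\langle Xg,\phi\rangle\int\eta .
$$
If moreover $\bX G\in L^2_{\rm loc}$ and $(\bX G)^\eps$ is bounded in $L^2$ on compact sets, then $Xg\in L^2_{\rm loc}$, and $Xg$ is the weak $L^2$ trace of $\bX G$.
\end{lemma}

\begin{proof}
We have $\delta_\eps X\to DX(x)z$ in $L^2_{\rm loc}$. So \eqref{blow} converges strongly in $L^2$ to
$$
\eta X\phi+\phi\,DX(x)z\cdot\nabla\eta+2\phi\eta\dv X .
$$
The integral of this function in $z$ is $\dv(\phi X)\int\eta$, which proves the first claim. Since sums of products $\phi\eta$ are dense, the first claim identifies every weak limit point of $(\bX G)^\eps$ as $Xg$.
\end{proof}

The next lemma is a two-point version of Ambrosio's commutator argument \cite{Am}. The choice of kernel is due to Alberti; see \cite{AC}.

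\begin{lemma}\label{tr2}
Let $G$ be bounded with strong $L^1$ trace $g$, and let $H_k\in L^2_{\rm loc}$ have weak $L^2$ traces $\bar H_k$. Put $R=\partial_tG+\bX_0G+\bX_kH_k$. Suppose that a distribution $r$ and a Radon measure $\mu\ge0$ on $\R\times M$ satisfy
$$
\limsup_{\eps\to0}\big|\langle R,\Psi_\eps\rangle-\langle r,\phi\rangle\big|\le\int|\phi|\,\dd\mu
$$
for all volume charts, all $\phi$, and all $\eta\ge0$ with $\int\eta=1$. Then
$$
\sigma:=\partial_tg+X_0g+X_k\bar H_k-r
$$
is a measure, and $|\sigma|\le\mu$.
\end{lemma}

\begin{proof}
The time derivative passes to the limit directly, and the terms $\bX_kH_k$ do so by Lemma \ref{tr1}. In the chart, write $DX_0=A\,\dd x+B\,|D^sX_0|$, where $D^sX_0$ is the singular part. Since $\dv X_0\in L^1$, we have $\tr A=\theta_0$, and $\tr B=0$ almost everywhere for $|D^sX_0|$.

As measures in $x$, $\delta_\eps X_0(\cdot,z)=\int_0^1DX_0(\cdot+s\eps z)z\,\dd s$. The part coming from $A$ converges to $A(x)z$ in $L^1_{\rm loc}$. As $G^\eps\to g$ boundedly and in measure, the computation of Lemma \ref{tr1} applies to this part and to the other terms of \eqref{blow}. It gives $\langle X_0g,\phi\rangle$ in the limit. The singular part contributes at most
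$$
\|G\|_\infty\int_0^1\!\!\iiint|\phi(t,x-s\eps z)|\,|B(x)z\cdot\nabla\eta(z)|\,\dd z\,\dd t\,|D^sX_0|(\dd x)\,\dd s .
$$
Let $\Lambda(B,\eta)=\int|Bz\cdot\nabla\eta|\,\dd z$. Letting $\eps\to0$, we find that $\sigma$ is a measure and that, for every admissible $\eta$,
\begin{equation}\label{defect}
|\sigma|\le\mu+\|G\|_\infty\,\Lambda(B(x),\eta)\,\dd t\,|D^sX_0|.
\end{equation}

If $\tr B=0$, the kernel $\eta_\ell(z)=\ell^{-1}\int_0^\ell\eta(e^{sB}z)\,\dd s$ is admissible. It satisfies $Bz\cdot\nabla\eta_\ell=\ell^{-1}(\eta(e^{\ell B}z)-\eta(z))$, so $\Lambda(B,\eta_\ell)\le2/\ell$. Hence $\inf_\eta\Lambda(B,\eta)=0$. By separability, the infimum may be taken over a countable family that does not depend on $B$. Comparing densities in \eqref{defect} along this family gives $|\sigma|\le\mu$.
\end{proof}

Lemma \ref{tr2} and the following product rule use only $X_0\in BV$ and $\theta_0\in L^1$. They therefore hold for $-X_0$ as well.

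\begin{lemma}\label{prod}
For $j=1,2$, let $u^j$ satisfy $\sup_{t\le T}\|u^j_t\|_\infty<\infty$ and $X_ku^j\in L^2([0,T]\times M)$. Suppose that for every $t\le T$, as distributions on $M$,
$$
u^j_t=u^j_0+\int_0^t\big(-X_0u^j-X_kp^j_k+r^j\big)\,\dd s+\kappa^j((0,t]\times\cdot\,).
$$
Here $p_k^j\in L^2$, $r^j\in L^1$, $\kappa^1$ is a finite complex measure, and $\kappa^2=0$. Then
\begin{multline}\label{pr}
\Big|\int_M(u_T^1u_T^2-u_0^1u_0^2)-\int_0^T\!\!\int_M\Big[\theta_0u^1u^2+r^1u^2+r^2u^1\\
+p_k^1\dv(u^2X_k)+p_k^2\dv(u^1X_k)\Big]\Big|\le\|u^2\|_\infty\|\kappa^1\| .
\end{multline}
Moreover, for each $k$ and almost every $t$,
\begin{equation}\label{leib}
\int_M\big[u^1X_ku^2+u^2\dv(u^1X_k)\big]=0.
\end{equation}
\end{lemma}

\begin{proof}
Extend all functions by zero outside $[0,T]$, and write $(a\otimes b)(t,x,y)=a(t,x)b(t,y)$. Put
$$
G=u^1\otimes u^2,\qquad H_k=p_k^1\otimes u^2+u^1\otimes p_k^2 .
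$$
Test with products $\phi(x)\psi(y)$, use the product rule in $t$, and extend to all test functions by density. This gives
\begin{align*}
\partial_tG+\bX_0G+\bX_kH_k={}&r^1\otimes u^2+u^1\otimes r^2+p^1_k\otimes X_ku^2+X_ku^1\otimes p^2_k\\
&+\delta_0\,G_0-\delta_T\,G_T+\kappa^1\otimes u^2 .
\end{align*}
By continuity of translations, the strong trace of each tensor product of functions here is the pointwise product. The trace is in $L^2$ for $G$ and $H_k$, and in $L^1$ for the first line on the right. The terms with $\delta_0$ and $\delta_T$ pass to the limit in the same way. Finally,
$$
|\langle\kappa^1\otimes u^2,\Psi_\eps\rangle|\le\|u^2\|_\infty\int|\phi|\,\dd|\kappa^1| .
$$
Apply Lemma \ref{tr2} and test $\sigma$ with the function $1$ to get \eqref{pr}.

Lemma \ref{tr1} applied to $G$ gives $X_k(u^1u^2)=u^1X_ku^2+u^2X_ku^1$. Integrating over $M$ gives \eqref{leib}.
\end{proof}

\subsection{Energy solutions}

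Let $h:[0,T]\to\R^m$ be smooth. Following \cite{LBL}, we call a bounded function $v$ an \emph{energy solution} of
\begin{equation}\label{K}
\partial_tv=X_0v+X_k\big(\tfrac12X_kv+\ii h_kv\big),\qquad v_0=f,
\end{equation}
if $X_kv\in L^2([0,T]\times M)$ for $1\le k\le m$ and the time-integrated equation holds in the sense of distributions on $M$. We always take the version that is weakly continuous in $t$.

\begin{lemma}\label{closure}
Let $Y_0^n,\dots,Y^n_m$ be smooth fields on a compact manifold $M'$. Suppose that $(Y_j^n,\dv Y_j^n)\to(Y_j,\dv Y_j)$, in $L^1$ for $j=0$ and in $L^2$ for $j\ge1$. Let $v^n$ be uniformly bounded classical solutions of \eqref{K} for the fields $Y^n_j$, with the same datum $f$. Then every weak limit point $v$ is an energy solution for the fields $Y_j$. For all real $\zeta\in C^\infty(M')$,
\begin{equation}\label{cacc}
\sum_k\int_0^T\!\!\int_{M'}\zeta^2|Y_kv|^2\le C\int_{M'}\Big[\zeta^2+|\dv(\zeta^2Y_0)|+\sum_k\big(|Y_k\zeta|^2+\zeta^2|\dv Y_k|^2\big)\Big],
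\end{equation}
where $C$ does not depend on $\zeta$.
\end{lemma}

\begin{proof}
Dropping the index $n$, we have
\begin{align*}
\frac{\dd}{\dd t}\int\zeta^2|v|^2={}&-\int|v|^2\dv(\zeta^2Y_0)-\sum_k\int\zeta^2|Y_kv|^2\\
&-\operatorname{Re}\int\zeta\,\bar v\,Y_kv\,\big(2Y_k\zeta+\zeta\dv Y_k-2\ii h_k\zeta\big).
\end{align*}
Young's inequality gives \eqref{cacc} for $v^n$ and $Y^n_j$. With $\zeta=1$, this shows that $Y_k^nv^n$ is bounded in $L^2$, so it converges weakly to $Y_kv$ along the subsequence. Each term of the weak formulation is the product of a weakly and a strongly convergent sequence, and so passes to the limit. Lower semicontinuity gives \eqref{cacc} for $v$.
\end{proof}

\begin{lemma}\label{uniq}
For $h=0$, equation \eqref{K} has at most one energy solution.
\end{lemma}

\begin{proof}
We may assume that $f=0$, that $v$ is real, and that $|v|\le1$. Let $y(t)=\int v_t^2$. Apply Lemma \ref{prod} on $[0,t]$, with drift $-X_0$, $u^1=u^2=v$ and $p^j_k=-\frac12X_kv$. It gives
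$$
y(t)=\int_0^t\!\!\int_M\big[-\theta_0v^2-X_kv\,(X_kv+\theta_kv)\big]\le\int_0^t\!\!\int_M\Theta v^2 .
$$
By Jensen's inequality for the measure $v^2\nu/y$, we have $\int\Theta v^2\le\lambda^{-1}y\log(eC_\lambda/y)$. Osgood's lemma yields $y=0$.
\end{proof}

\subsection{Bounded solutions of the Fokker--Planck equation}

Here we show that finite energy is automatic. The proof uses a negative Sobolev norm, as Figalli \cite{Fi} does for elliptic equations. It expresses the commutator through the symmetric gradient, as in \cite{AT}. We write $P_s=e^{s\Delta}$ for the heat semigroup.

\begin{lemma}\label{reg}
Let $\sup_{t\le T}\|\rho_t\|_\infty<\infty$, and let $\kappa$ be a finite complex measure. Suppose that for all $\phi\in C^\infty(M)$ and $t\le T$,
\begin{equation}\label{FP}
\int_M\rho_t\phi=\int_M\rho_0\phi+\int_0^t\!\!\int_M\rho\,(L\phi+\ii h_kX_k\phi)+\int_{(0,t]\times M}\phi\,\dd\kappa .
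\end{equation}
Then $X_k\rho\in L^2([0,T]\times M)$ for $1\le k\le m$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that $\rho$ and $\kappa$ are real and that $\ii h_k\rho$ is replaced by a bounded real function $b_k$. Constants below do not depend on $\eps\in(0,1]$. Put
$$
\psi=(1-\eps^2\Delta)^{-1}\rho=\int_0^\infty e^{-s}P_{\eps^2s}\rho\,\dd s,\qquad(\phi,\phi')_\eps=\int_M\big(\phi\phi'+\eps^2\nabla\phi\cdot\nabla\phi'\big),
$$
and let $\|\cdot\|_\eps$ be the associated norm. The standard bound $\|\nabla P_sf\|_\infty\le C(1+s^{-1/2})\|f\|_\infty$ gives
\begin{equation}\label{grad}
\|\psi_t\|_\infty+\eps\|\nabla\psi_t\|_\infty\le C.
\end{equation}
For fixed $\eps$, the function $\psi_t$ is bounded in $W^{2,q}$ for every finite $q$. We fix $q$ large. By Sobolev embedding, $X_k:W^{2,q}\to H^1$ and $L:W^{2,q}\to L^1$ are then continuous.

We first claim that
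\begin{equation}\label{neg}
\Big|\int_0^T\!\!\int_M(\rho L\psi+b_kX_k\psi)\Big|\le\|\rho\|_\infty^2+\|\rho\|_\infty\|\kappa\|.
\end{equation}
Let $e_j$ be an orthonormal basis with $-\Delta e_j=\mu_je_j$. Apply the product rule for functions of bounded variation to $(\int\rho_te_j)^2$, multiply by $e^{-\delta\mu_j}/(1+\eps^2\mu_j)$, and sum over $j$. This gives
$$
\Big[\int_M\rho_tP_\delta\psi_t\Big]_0^T=2\int_0^T\!\!\int_M(\rho LP_\delta\psi+b_kX_kP_\delta\psi)+\int P_\delta(\psi_t+\psi_{t-})\,\dd\kappa .
$$
Since $P_\delta\psi_t\to\psi_t$ boundedly in $W^{2,q}$ as $\delta\to0$, the claim follows.

For smooth $X,\phi,\psi$, integration by parts gives
\begin{multline}\label{sym}
(\phi,X\psi)_\eps+\int_M(\psi-\eps^2\Delta\psi)\,X\phi\\
=\int_M\Big[\eps^2\big(\nabla_{\nabla\phi}X\cdot\nabla\psi+\nabla_{\nabla\psi}X\cdot\nabla\phi\big)-\big(\phi\psi+\eps^2\nabla\phi\cdot\nabla\psi\big)\dv X\Big].
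\end{multline}
Indeed, the two terms containing Hessians add up to $\eps^2X(\nabla\phi\cdot\nabla\psi)$. By density, \eqref{sym} holds for $X,\phi\in H^1$ and $\psi\in W^{2,q}$. We use it twice, recalling that $\psi-\eps^2\Delta\psi=\rho$.

First take $\phi=\psi$ and $X$ smooth. By \eqref{grad}, $|\int\rho X\psi|\le C\|X\|_{W^{1,1}}$. The field $X_0$ is an $L^1$ limit of smooth fields that are bounded in $W^{1,1}$, so $|\int\rho X_0\psi|\le C$.

Next fix $k$, and take $X=X_k$ and $\phi=w_k:=X_k\psi$. By \eqref{grad}, the right side of \eqref{sym} is at most $C\|w_k\|_\eps$. Thus, with no summation,
$$
\int_M\rho\,X_k(X_k\psi)\le-\|w_k\|_\eps^2+C\|w_k\|_\eps .
$$
Inserting both bounds in \eqref{neg} gives $\sum_k\int_0^T\|w_k\|_\eps^2\,\dd t\le C$. As $\eps\to0$, $\psi\to\rho$ in $L^2$, and the lemma follows.
\end{proof}

\subsection{Estimates for smooth flows}

As in \cite{FLL}, we regularize by the heat semigroup of the Hodge Laplacian on $1$-forms, which we identify with vector fields. This semigroup is strongly continuous on $L^1$ and on $H^1$, and it commutes with the divergence. Let $X_j^n$ be the image of $X_j$ at time $1/n$, and use a superscript $n$ for all associated objects. Then $\theta^n_j=P_{1/n}\theta_j$, and Jensen's inequality gives $\Theta^n\le P_{1/n}\Theta$. Therefore
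\begin{equation}\label{appr}
(X_0^n,\theta_0^n)\to(X_0,\theta_0)\text{ in }L^1,\qquad X_k^n\to X_k\text{ in }H^1,\qquad\int_Me^{\lambda\Theta^n}\le C_\lambda .
\end{equation}
In particular, $L^nf\to Lf$ in $L^1$ for smooth $f$.

We use the following classical facts; see \cite[Chapter 4]{Ku} and \cite[Section 4]{Zh1}. The equation with coefficients $X^n_j$ generates a flow of diffeomorphisms $x_t^n$. Its Jacobian $J^n_t$ is given by \eqref{J}, so
\begin{equation}\label{cov}
\int_Mf(x_t^n)J^n_t\,\dd\nu=\int_Mf\,\dd\nu .
\end{equation}
For fixed $T$, the maps $x^n_{T-r}\circ(x_T^n)^{-1}$, $0\le r\le T$, form the flow of the fields $-X^n_j$ driven by $\hat W_r=W_T-W_{T-r}$.

Let $\beta_t^n$ be the density of $\nu\circ x_t^n$. Exponential integrability of divergences has been used to bound such densities since Cruzeiro \cite{Cr}; see \cite{FLT} for It\^o equations.

\begin{lemma}\label{jac}
Fix $T>0$.
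\begin{enumerate}
\item[(a)] $\sup_n\sup_{t\le T}\bE[\beta_t^n\log\beta_t^n]<\infty$.
\item[(b)] There is a function $\gamma$ with $\gamma(0+)=0$ such that, for all $n$, all smooth $\vartheta$ and all $a,b>0$,
$$
Q\Big(\sup_{t\le T}|S_t^n(\vartheta)|>a\Big)\le Q\Big(\int_0^T|\vartheta|^2(x^n_s)\,\dd s>b\Big)+\gamma(b/a^2).
$$
\item[(c)] $\pi(\delta):=\sup_nQ(\inf_{t\le T}J_t^n<\delta)$ tends to $0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\hat Q=J_TQ$. By \eqref{cov}, under $\hat Q$ the point $x_T$ has law $\nu$ and is independent of $W$. Hence $\hat x_r=x_{T-r}$ is, under $\hat Q$, an adapted solution of the equation with fields $-X_j$ and noise $\hat W$. Define
$$
I_t=\int_0^t\vartheta_k(x_s)\,\dd W_s^k,\qquad\hat I_r=\int_0^r\vartheta_k(\hat x_s)\,\dd\hat W_s^k,\qquad V=\int_0^T|\vartheta|^2(x_s)\,\dd s .
$$
Then $I$ is a $Q$-martingale and $\hat I$ is a $\hat Q$-martingale. Both have quadratic variation $V$ at time $T$. The symmetric Riemann sums that define a Stratonovich integral are invariant under time reversal, and $Q\sim\hat Q$. Therefore
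$$
S_T(\vartheta)-S_t(\vartheta)=\hat I_{T-t}-\frac12\int_t^TX_k\vartheta_k(x_s)\,\dd s .
$$
Together with \eqref{S}, this gives the decomposition of Lyons--Zheng type
\begin{equation}\label{LZ}
2S_t(\vartheta)=I_t+\hat I_T-\hat I_{T-t}.
\end{equation}

(a) Put $\mathcal H(t)=\bE[\beta_t\log\beta_t]=-\bE\log J_t$. This is locally bounded, since the fields are smooth. Take $\vartheta=\theta$ and let $D=\int_0^T\theta_0(x_s)\,\dd s$. By \eqref{LZ}, $\bE\hat I_T=-2\mathcal H(T)-2\bE D$. The variable $e^{-\hat I_T-V/2}$ has $\hat Q$-expectation $1$, so Jensen's inequality gives
$$
\bE\big[\log J_T-\hat I_T-V/2\big]\le0.
$$
Thus $\mathcal H(T)\le\bE[V/2-2D]\le2\int_0^T\bE\,\Theta(x_s)\,\dd s$. The entropy inequality gives
\begin{equation}\label{ent}
\bE\,\Theta(x_s)=\bE[\Theta\beta_s]\le\lambda^{-1}\big(\mathcal H(s)+\log C_\lambda\big).
\end{equation}
Since $T$ is arbitrary, Gronwall's lemma yields $\mathcal H(t)\le(e^{2t/\lambda}-1)\log C_\lambda$.

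(b) By Doob's inequality, the probabilities
$$
Q\big(\sup|I|>a/2,\ V\le b\big)\quad\text{and}\quad\hat Q\big(\sup|\hat I|>a/2,\ V\le b\big)
$$
are at most $4b/a^2$. The relative entropy of $Q$ with respect to $\hat Q$ is $\mathcal H(T)$. Hence every event $A$ satisfies $Q(A)\log(1/\hat Q(A))\le\mathcal H(T)+\log2$. Now use (a) and \eqref{LZ}.

(c) By (a) and \eqref{ent}, $\int_0^T\Theta^n(x^n_s)\,\dd s$ is bounded in $L^1(Q)$, uniformly in $n$. Apply (b) with $\vartheta=\theta^n$ and use \eqref{J}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the strong convergence of the approximations.

\begin{lemma}\label{conv}
For every $T$, the sequence $x^n$ converges in measure on $[0,T]\times\Omega\times M$.
\end{lemma}

\begin{proof}
Fix a real $f\in C^\infty(M)$ and put $u^n_t=f(x_t^n)$. By embedding $M$ in a Euclidean space, it suffices to show that $u^n$ converges in $L^2(e^{-t}\dd t\times Q)$. Let $u$ and $u'$ be weak limits of $u^n$ along two subsequences. Put
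$$
F(t,x,y)=\E[u_t(x)u'_t(y)],\qquad w(t,x)=\E[u_t(x)u'_t(x)],
$$
and extend both by zero to $t<0$. Translations are continuous in $L^2$, so $w$ is the strong $L^2$ trace of $F$.

The function $F^{n,l}(t,x,y)=\E[u^n_t(x)u^l_t(y)]$ is a classical solution of \eqref{K} on $M\times M$, with $h=0$, fields $(X^n_j(x),X^l_j(y))$ and datum $f\otimes f$. Let $n\to\infty$ along the first subsequence, and then $l\to\infty$ along the second. The iterated weak limit of $F^{n,l}$ is $F$. Weak convergence is metrizable on bounded sets, so $F$ is also the limit along a diagonal sequence. By Lemma \ref{closure}, $F$ is an energy solution for the fields $\bX_j$, and it satisfies \eqref{cacc}.

In a volume chart, apply \eqref{cacc} with
$$
\zeta(x,y)=\chi(x)\,\eps^{-d/2}\xi\big((y-x)/\eps\big),
$$
where $\chi$ and $\xi$ are smooth cutoffs. The family $\delta_\eps X_0$ is bounded in $L^1_{\rm loc}$, and each $\delta_\eps X_k$ is bounded in $L^2_{\rm loc}$. So the right side of \eqref{cacc} stays bounded as $\eps\to0$. This means that $(\bX_kF)^\eps$ is bounded in $L^2$ on compact sets. By Lemma \ref{tr1}, $X_kw\in L^2_{\rm loc}$, and $X_kw$ is the weak trace of $\bX_kF$.

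Now apply Lemma \ref{tr2}, with drift $-X_0$ and $\mu=0$, to
$$
\partial_tF-\bX_0F-\tfrac12\bX_k(\bX_kF)=\delta_0\,f\otimes f.
$$
It shows that $w$ is an energy solution of \eqref{K} on $M$, with $h=0$ and datum $f^2$. By Lemma \ref{uniq}, $w$ does not depend on the choice of $u$ and $u'$. Hence $\E(u-u')^2=w-2w+w=0$, and the whole sequence $u^n$ converges weakly to $u$.

Finally, $\E(u^n)^2$ solves \eqref{K} for the fields $X^n_j$, with datum $f^2$. By Lemmas \ref{closure} and \ref{uniq}, it converges weakly to $w=\E u^2$. So the norms converge, and $u^n\to u$ strongly.
\end{proof}

\subsection*{Existence}

Let $\tilde x$ be a progressively measurable version of the limit in Lemma \ref{conv}. By \eqref{cov} and Lemma \ref{jac}(c), for Borel $g\ge0$ and $a,\delta>0$,
\begin{equation}\label{occ}
Q\Big(\int_0^Tg(x_s^n)\,\dd s>a\Big)\le\pi(\delta)+\frac{T\|g\|_1}{a\delta}.
\end{equation}
The same bound holds for $\tilde x$. For continuous $g$ it follows by passing to the limit. It extends to lower semicontinuous $g$ by monotone convergence, and to integrable $g$ by taking lower semicontinuous majorants. Approximating $g$ by continuous functions, we deduce that for $q=1,2$,
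\begin{equation}\label{comp}
g_n\to g\text{ in }L^q(M)\quad\Longrightarrow\quad\int_0^T|g_n(x_s^n)-g(\tilde x_s)|^q\,\dd s\to0\text{ in probability}.
\end{equation}

By \eqref{appr} and \eqref{comp}, both integrals in It\^o's formula for $f(x_t^n)$ converge ucp. So $x^n$ converges ucp to a continuous process $x$, which equals $\tilde x$ almost everywhere and satisfies {\bf(A)}. It is adapted to the filtration generated by the starting point and $W$.

In the same way, $S^n(\vartheta)\to S(\vartheta)$ ucp for smooth $\vartheta$. By Lemma \ref{jac}(b) and \eqref{occ}, the linear maps $S^n$ are equicontinuous from the $L^2(M;\R^m)$ norm to the ucp topology. Hence $S$ extends continuously to $L^2$, and $S^n(\theta^n)\to S(\theta)$. With \eqref{comp}, this gives $J^n\to J$ ucp. The process $J$ is continuous and strictly positive.

Pass to an almost surely convergent subsequence and apply Fatou's lemma to \eqref{cov}. For almost every $\omega$ and all $t$,
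$$
\int_Mf(x_t)J_t\,\dd\nu\le\int_Mf\,\dd\nu .
$$
This holds for continuous $f\ge0$, and hence for Borel $f\ge0$. It follows that $\nu\circ x_t\ll\nu$, and that {\bf(B)} holds with $E=\{\inf_{t\le T}J_t\ge1/K\}$ for large $K$.

\subsection*{Uniqueness}

Let $y_t$ be any $\nu$-almost everywhere stochastic flow. Fix $T>0$, functions $f,g\in C^\infty(M)$, and a smooth $h:[0,T]\to\R^m$. The process
$$
Z_t=\exp\Big\{\ii\int_0^th_k\,\dd W^k+\frac12\int_0^t|h|^2\,\dd s\Big\}
$$
is a bounded martingale on $[0,T]$.

Let $x^n_{t,T}$ be the smooth flow from time $t$ to time $T$. The functions $v^n_t(x)=\E[f(x^n_{t,T}(x))Z_T/Z_t]$ are uniformly bounded, and they solve $\partial_tv^n+L^nv^n+\ii h_kX_k^nv^n=0$ with $v_T^n=f$. By Lemma \ref{closure}, with time reversed, there is an energy solution $v$ of
$$
\partial_tv=-X_0v-X_kp_k^2,\qquad p_k^2=\tfrac12X_kv+\ii h_kv,\qquad v_T=f.
$$
It is chosen independently of $y$. We claim that
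\begin{equation}\label{dual}
\bE\big[g(x)Z_Tf(y_T)\big]=\int_Mg\,v_0\,\dd\nu .
\end{equation}

Given $\eps>0$, take $E$ and $K$ as in {\bf(B)} for $y$. Let $N_t$ be the right-continuous version of $Q(E\mid\mathcal G_t)$, and put $\tau=\inf\{t:N_t<1/2\}$. Doob's inequality gives $Q(\tau\le T)\le2\eps$. For Borel $\phi\ge0$ and $t\le T$,
\begin{equation}\label{stop}
\bE[\phi(y_t)1_{t<\tau}]\le2\bE[\phi(y_t)N_t]=2\bE[\phi(y_t)1_E]\le2K\int_M\phi .
\end{equation}
So the formula $\int\rho_t\phi=\bE[g(x)Z_t\phi(y_t)1_{t<\tau}]$ defines a bounded function $\rho$.

Apply It\^o's formula to $Z_t\phi(y_t)$, stopped at $\tau$. The stochastic integral is a martingale by \eqref{stop}. We obtain \eqref{FP}, with
$$
\kappa(A)=-\bE\big[g(x)Z_\tau\,1_A(\tau,y_\tau)\,1_{0<\tau\le T}\big].
$$
We have $\|\kappa\|\le C\eps$, where from now on $C$ does not depend on $\eps$ or $K$.

By Lemma \ref{reg}, $a_k:=\dv(\rho X_k)\in L^2$. We may therefore use \eqref{ibp} with $w=X_k\phi$. It turns \eqref{FP} into the equation of Lemma \ref{prod} for $u^1=\rho$, with
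$$
p_k^1=-\tfrac12a_k+\ii h_k\rho,\qquad r^1=-\theta_0\rho-\theta_kp_k^1,\qquad\kappa^1=\kappa .
$$
Take $u^2=v$ and $r^2=0$. The integrand in \eqref{pr} reduces to
$$
p_k^1X_kv+p_k^2a_k=\ii h_k\big(\rho X_kv+v\,a_k\big),
$$
and its integral vanishes by \eqref{leib}. Thus $|\int\rho_Tf-\int\rho_0v_0|\le C\eps$. Since $Q(\tau\le T)\le2\eps$, these two integrals differ by at most $C\eps$ from the two sides of \eqref{dual}. Letting $\eps\to0$ proves the claim.

The identity \eqref{dual} also holds for the flow $x_t$ constructed above. The variables $g(x)Z_T$ are total in $L^2$ of the $\sigma$-field $\mathcal W$ generated by $x$ and $(W_s)_{s\le T}$. Hence $\bE[f(y_T)\mid\mathcal W]=f(x_T)$. Using this for a real $f$ and for $f^2$, we get $\bE(f(y_T)-f(x_T))^2=0$. Since $f$ and $T$ are arbitrary and the paths are continuous, $y=x$. This proves (i).

\subsection*{Invertibility}

Under the hypothesis of (ii), the fields $-X_j$ also satisfy \eqref{H}, with a smaller $\lambda$. Fix $T$ and apply the preceding results to these fields and to $\hat W$. Then $(x_T^n)^{-1}$ converges in $Q$-probability to a measurable map $\Phi$.

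The density of $\nu\circ(x_T^n)^{-1}$ is $J^n_T$. So Lemma \ref{jac}(a) shows that $(J^n_T)$ is uniformly integrable, and $J^n_T\to J_T$ in $L^1(Q)$. For $f,g\in C(M)$, we can now pass to the limit in
$$
\int_Mf\big((x_T^n)^{-1}\big)\,g\,\dd\nu=\int_Mf\,g(x_T^n)\,J_T^n\,\dd\nu .
$$
Let $f$ and $g$ run over a countable dense set. For almost every $\omega$, we find that the image of $\nu$ under $y\mapsto(\Phi(y),y)$ equals the image of $J_T\nu$ under $x\mapsto(x,x_T(x))$. This measure is carried by both graphs, and $J_T>0$. Hence $x_T\circ\Phi$ and $\Phi\circ x_T$ are the identity $\nu$-almost everywhere. Comparing first marginals gives $\nu\circ\Phi=J_T\nu$. This proves (ii).

\subsection*{The uniform compression bound}

Let $f\ge0$ be smooth. By Lemma \ref{closure}, $v_t=\E f(x_t)\ge0$ is an energy solution of \eqref{K} with $h=0$. Test the equation with $1$, and use \eqref{ibp} with $w=\theta_k$. Under the hypothesis of (iii), this gives
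$$
\frac{\dd}{\dd t}\int_Mv=-\int_M\big(\theta_0v+\tfrac12\theta_kX_kv\big)=\int_M\Big(\tfrac12\big(X_k\theta_k+|\theta|^2\big)-\theta_0\Big)v\le c_0\int_Mv .
$$
Thus $\bE f(x_t)\le e^{c_0t}\int f$. This extends to Borel $f\ge0$, and the proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{sharp}}

It suffices to treat $d=2$, since the fields can be extended trivially to further coordinates. We use coordinates $(x,z)$ and take $X_0=\partial_z$. The drift carries the particle through infinitely many thin layers, and each layer amplifies the randomness created in the previous one. The construction is in the spirit of the examples of Tsirelson \cite{Ts} and Depauw \cite{De}. For Sobolev noise with infinitely many components, failure of strong existence goes back to \cite{LJR}.

\subsection{The vector field}

Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi^2=1$. For $j\ge1$, put
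$$
t_j=2^{-j},\qquad\chi_j(z)=2^{j/2}\chi(2^jz),\qquad N_j=j!,\qquad A_j=j^5/N_{j-1}.
$$
Let $X_1=\sum_jY_j$, extended periodically in $z$, where
$$
Y_j=\begin{cases}A_j\chi_j(z)\sin(N_jz)\,\partial_x,&j\text{ even},\\[2pt]
A_j\chi_j(z)\sin(N_jx)\,\partial_z+A_jN_j^{-1}\chi_j'(z)\cos(N_jx)\,\partial_x,&j\text{ odd}.\end{cases}
$$
The fields $Y_j$ are divergence free. They are supported in the disjoint layers $t_j<z<t_{j-1}$, and
$$
|Y_j|\le Cj^62^{j/2}N_j^{-1},\qquad|\nabla Y_j|\le Cj^62^{j/2}.
$$
Hence $\|Y_j\|_{W^{1,p}}\le Cj^62^{j/2-j/p}$ and $\|Y_j\|_{C^\alpha}\le Cj^62^{j/2}N_j^{\alpha-1}$. These bounds are summable for $p<2$ and $\alpha<1$.

We write $a_j\lesssim b_j$ if $a_j\le C^jb_j$ for some constant $C$. Direct differentiation gives $|\nabla_{Y_j}Y_j|\lesssim N_j^{-2}$. So the It\^o drift $\partial_z+\frac12\sum_j\nabla_{Y_j}Y_j$ is continuous.

\subsection{A recursion for the phases}

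Suppose that a strong solution starts from a point with $z\in[-1,0]$. It moves deterministically until $z=0$, and we take that instant as the origin of time. Lift the solution to $\R^2$ and put
$$
s_t=z_t-t,\qquad\sigma_j=\inf\{t\ge0:|s_t|\ge N_j^{-1/2}\}.
$$
From now on $j$ is large. For $t\le t_{j-1}\wedge\sigma_j$, only the fields $Y_i$ with $i\ge j$ act. If in addition $t\ge t_j$, only $Y_j$ acts. The Burkholder inequality therefore gives
\begin{equation}\label{sbound}
\Big\|\sup_{0\le t\le t_{j-1}\wedge\sigma_j}|s_t|\Big\|_{L^2(P)}\lesssim N_j^{-1},\qquad P(\sigma_j\le t_{j-1})\lesssim N_j^{-1}.
\end{equation}

For even $j$, put $\xi^j=x$ and $\omega_j=N_j$. For odd $j$, put $\xi^j=s$ and $\omega_j=0$. Define the phases $\phi_j=N_{j-1}\xi^j_{t_{j-1}}$.

Consider times $t_j\le t\le t_{j-1}\wedge\sigma_j$. At these times the drift of $\xi^j$, and both coefficients of $\xi^{j+1}$, are $\lesssim N_j^{-2}$. In particular, the increment $\xi^{j+1}_t-\xi^{j+1}_{t_j}$ is $\lesssim N_j^{-2}$ in $L^2(P)$. The diffusion coefficient of $\xi^j$ is
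$$
A_j\chi_j(t+s_t)\sin(N_j\xi_t^{j+1}+\omega_jt).
$$
By the bound on the increment and \eqref{sbound}, it differs from $A_j\chi_j(t)\sin(\phi_{j+1}+\omega_jt)$ by a term that is $\lesssim N_j^{-2}$ in $L^2(P)$. It follows that
\begin{equation}\label{rec}
\phi_j=N_{j-1}\xi^j_{t_j}+j^5\int_{t_j}^{t_{j-1}}\chi_j(t)\sin(\phi_{j+1}+\omega_jt)\,\dd W_t+e_j,
\end{equation}
where $\|e_j1_{\sigma_j>t_{j-1}}\|_{L^2(P)}\lesssim N_j^{-1}$. In particular, $P(|e_j|>j^{-2})\le j^{-2}$ for large $j$.

\subsection{Resampling the noise}

Let $n$ be large and even. Let $W'$ be obtained from $W$ by replacing its increments on $[t_n,t_{n-1}]$ with those of an independent Brownian motion. Primes denote the same functionals evaluated at $W'$. Put
$$
D_j=|\sin(\phi_j+\phi_j')\sin(\phi_j-\phi_j')|=|\sin^2\phi_j-\sin^2\phi_j'| .
$$
The process $W'$ has the law of $W$, and it converges uniformly to $W$ as $n\to\infty$. Each $\phi_j$ is a measurable function of $W$. By Lusin's theorem,
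\begin{equation}\label{small}
D_j\to0\text{ in probability as }n\to\infty,\text{ for each fixed }j.
\end{equation}

Condition on the past of $(W,W')$ up to time $t_j$. By \eqref{rec}, the variables
$$
G_j^\pm=(\phi_j-e_j)\pm(\phi'_j-e_j')
$$
are then Gaussian. We bound their standard deviations from below. By the Riemann--Lebesgue lemma, for large even $j$ and every real $c$,
\begin{equation}\label{RL}
\int\chi_j^2(t)\sin^2(c+\omega_jt)\,\dd t\ge\tfrac14 .
\end{equation}
For $j=n$ the two stochastic integrals are conditionally independent, so both standard deviations are at least $n^5/2$.

For $j<n$, both standard deviations are at least $j^5D_{j+1}/2$. If $j$ is odd, this follows from $|\sin a\pm\sin b|\ge\frac12|\sin^2a-\sin^2b|$. If $j$ is even, it follows from the sum-to-product formulas and \eqref{RL}, because $|2\sin\frac{a-b}2|$ and $|2\cos\frac{a-b}2|$ are both at least $|\sin(a-b)|$. So for large $j$ the standard deviations are at least $1$ on the event $D_{j+1}\ge(j+1)^{-4}$.

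A Gaussian variable $G$ with standard deviation at least $1$ satisfies $P(|\sin G|<a)\le Ca$. If $D_j<j^{-4}$ and $|e_j|,|e_j'|\le j^{-2}$, then $|\sin G_j^\pm|<3j^{-2}$ for one choice of sign. Therefore
$$
P(D_n<n^{-4})\le Cn^{-2},\qquad P\big(D_j<j^{-4},\ D_{j+1}\ge(j+1)^{-4}\big)\le Cj^{-2}\quad(j<n),
$$
with $C$ independent of $j$ and $n$. Fix a large $\ell$ with $C\sum_{j\ge\ell}j^{-2}\le\frac12$. Summing the bounds gives $P(D_\ell\ge\ell^{-4})\ge\frac12$ for every even $n>\ell$. This contradicts \eqref{small}.

Thus no strong solution starts from the strip $z\in[-1,0]$. By Fubini's theorem, an almost everywhere flow on the Wiener space would give a strong solution from almost every point. So no such flow exists.\qed

\end{document}
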